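# Unavoidable resonance in three-dimensional Poincaré duality algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suciu described the first resonance variety of a three-dimensional Poincaré duality algebra. We treat the higher depths. Over every finite field and over ℝ, we determine exactly which first Betti numbers force nonzero resonance of depth two. This proves, for trilinear forms over these fields, the spread conjecture of Cardinali, Giuzzi and Pasini. We show that the conjecture fails over ℚ. Over ℝ, the depth forced by first Betti number $n$ is $\sqrt{2n}+O(\log n)$. Over algebraically closed fields we find the least dimension and the generic degree of every resonance variety.

## 1. Introduction

Let $A$ be a three-dimensional Poincaré duality algebra over a field $F$. Put $V=A^1$ and $n=\dim V\ge1$. The algebra is determined by its alternating form $\mu\in\bigwedge^3V^*$, and every such form occurs [S].

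For $a\ne0$, the space $H^1(A,a\cdot)$ is the radical of the alternating form $\mu(a,\cdot,\cdot)$ on $V/Fa$. Let $d(a)$ be its dimension, and put
$$R_k=\{0\}\cup\{a\neq 0: d(a)\ge k\},\qquad \delta(\mu)=\max_{a\ne0}d(a).$$
For $k\le n$, the set $R_k$ is the resonance variety $\mathcal R^1_k(A)=\mathcal R^2_k(A)$. We call $\delta(\mu)$ the *depth* of $\mu$. These definitions also make sense in characteristic 2, which we allow.

We have $d(a)\equiv n-1\pmod 2$. Call $k$ *admissible* if $2\le k\le n-1$ and $k\equiv n-1\pmod2$. For such $k$ we have $R_{k-1}=R_k$, so it suffices to study admissible $k$.

### Previous results

A plane $\langle a,b\rangle$ is *singular* if $\mu(a,b,\cdot)=0$.

**Depth one.** Suciu's main theorem [S, Theorem 8.6] says that $R_1=V$ for even $n$. For odd $n\geq5$, it says that $R_1$ is either $V$ or the zero set of a form of degree $(n-3)/2$; see also [DS1]. Draisma and Shaw proved that $R_1\neq\{0\}$ over finite fields when $n>3$ [DS1], and over ℝ when $n\ne1,3,7$ [DS2]. The latter result is also [S, Theorem 6.7].

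**The spread problem.** For even $n$, the first variety not described by these results is $R_2=R_3$. It equals $\{0\}$ exactly when the singular planes form a line spread of $\mathbb P(V)$. Draisma and Shaw [DS2] asked when this happens and gave examples with $n=6$.

Cardinali, Giuzzi and Pasini [CGP] conjectured that it never happens for $n\ge8$. They also conjectured that singular planes always exist for odd $n\ge9$. They excluded spreads over finite fields for $n=8$ and for $n\equiv4\pmod6$, and over ℝ for $n=8$.

**Algebraically closed fields.** In characteristic zero, De Poi, Faenzi, Mezzetti and Ranestad [DFMR] described $R_2$ and its singular locus for general $\mu$. For even $n$ its degree is $\frac14\binom{n-2}3+1$. This is odd for $n\equiv2,4\pmod8$, which gives real points in those cases.

Graham's theorem on skew-symmetric degeneracy loci [Gr], applied inductively to the $n\times n$ matrix $\mu(a,\cdot,\cdot)$, yields $R_k\ne\{0\}$ over ℂ for admissible $k$ with $n\ge\binom k2+3$.

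### New results

**Theorem 1.**

1. Let $F=\mathbb F_q$ have characteristic $p$, and let $n\ne2,6$ be even. For every $\mu$,
$$\#\{[a]\in\mathbb P(V):d(a)\ge3\}\equiv1\pmod p .$$
2. Let $F=\mathbb R$, and let $n\ne2,6$ be even. Then $R_3\ne\{0\}$ for every $\mu$.

Consequently, a form with $R_2=\{0\}$ exists over $\mathbb F_q$ if and only if $n\in\{1,2,3,6\}$, and over ℝ if and only if $n\in\{1,2,3,6,7\}$.

**Theorem 2.** Let $F=\mathbb R$ and let $k$ be admissible. For every $\mu$, every linear subspace of $V$ of dimension greater than $\frac12(k+3+\log_2n)^2$ contains a nonzero point of $R_k$. Moreover,
$$\sqrt{2n}-\log_2n-5\ \le\ \min_\mu\delta(\mu)\ <\ \sqrt{2n}+1 .$$

Let $D_k\subset\mathbb P(V)$ be the projectivization of $R_k$, with its Pfaffian scheme structure. Let $s_{\rho(r)}$ be the Schur function of the staircase $\rho(r)=(r,r-1,\dots,1)$, and let $1^m$ denote $m$ variables equal to 1.

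**Theorem 3.** Let $F$ be algebraically closed, of any characteristic. Let $k$ be admissible, and put $c=\binom k2$ and $r=k-1$.

1. If $n\le c$, or $(n,k)$ is $(3,2)$ or $(7,4)$, then $R_k=\{0\}$ for general $\mu$.
2. In all other cases, $R_k\ne\{0\}$ for every $\mu$, and each component has dimension at least $n-c$. For general $\mu$ equality holds, and
$$\deg D_k=\frac{s_{\rho(r)}(1^{n+1})}{2^{n+c}\binom{n+r}r}\,B(n,r),$$
where
$$B(n,r)=\sum_{i\ge0}\binom{r+i}r\left[\binom{n+r}{2r+1+i}+(-1)^r\binom{n+r}{r-i}\right].$$
3. If $n\ge\max(c+2,\,2k+3)$, then $D_k$ is irreducible for general $\mu$ and connected for every $\mu$.

Over ℂ, the non-emptiness in (2) goes beyond what follows from [Gr] only for $n=c+1,c+2$. This boundary contains the two exceptions and is needed for the exact answer. Part (3) covers all pairs $(n,k)$ for which the general $D_k$ has positive dimension, except $(5,2),(6,3),(8,3),(9,4),(12,5)$.

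Finally, both conjectures of [CGP] fail without a hypothesis on the field.

**Theorem 4.** Over ℚ there are forms with $R_2=\{0\}$ for $n=8$ and $n=9$. For any field $F_0$ and any $e\ge2$, there are such forms over $F_0(t_1,\dots,t_e)$ for $n=2^e-2,\ 2^e-1,\ 3^e-1,\ 3^e$.

## 2. The universal resonance locus

Put $P=\mathbb P(V)$ and $Q=(V\otimes\mathcal O)/\mathcal O(-1)$, so that $\det Q=\mathcal O(1)$. Let $T$ be the affine space $\bigwedge^3V^*$. Contraction gives a bundle map
$$\textstyle\bigwedge^3V^*\otimes\mathcal O_P\longrightarrow(\bigwedge^2Q^*)(1).$$
It is surjective: a 2-form $\omega$ on $V/Fa$ is the contraction of $\alpha\wedge\omega$ with $a$, for any linear form $\alpha$ with $\alpha(a)=1$.

For admissible $k$, let $Z_k\subset T\times P$ be defined by the Pfaffians of size $n+1-k$ of the universal form on $Q$. Its fibre over $\mu$ is $D_k$.

By surjectivity, locally on $P$ the universal form is a generic alternating matrix of size $n-1$, with additional free variables. Generic Pfaffian schemes are integral and Cohen–Macaulay, and corank $k$ has codimension $\binom k2$ [KL]. Hence $Z_k$ is integral of codimension $\binom k2$.

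Now let $n=2g+2$ with $g\ge1$. The submaximal Pfaffians form a section of $(\bigwedge^{2g}Q^*)(g)=Q(g-1)$. The Buchsbaum–Eisenbud resolution [BE] of the submaximal Pfaffians of a generic alternating matrix of odd size is valid in every characteristic. It gives an exact sequence on $T\times P$:
$$0\to\mathcal O(1-2g)\to Q(-g)\to Q^*(1-g)\to\mathcal O\to\mathcal O_{Z_3}\to0. \tag{1}$$
The map $Q(-g)\to Q^*(1-g)$ is the universal form, and its two neighbours are given by the Pfaffian section.

## 3. Proof of Theorem 1

### Finite fields

The fibre $D_3$ may have excess dimension, so we compute cohomology on the universal locus $f:Z_3\to T$. Pfaffian resolutions were also used recently for a different finite-field rank problem, Cooperstein's conjecture [Co].

Let $g\ge1$ with $g\ne2$. Recall that $\mathcal O_P(-j)$ has no cohomology for $1\le j\le2g+1$. We claim that none of the first three bundles in (1) has any cohomology on $P$.

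For $\mathcal O(1-2g)$ this is immediate. For the other two, use the Euler sequences
$$0\to\mathcal O(-g-1)\to V\otimes\mathcal O(-g)\to Q(-g)\to0,$$
$$0\to Q^*(1-g)\to V^*\otimes\mathcal O(1-g)\to\mathcal O(2-g)\to0.$$
The first settles $Q(-g)$. The second settles $Q^*(1-g)$ for $g\ge3$. For $g=1$ its right-hand map is an isomorphism on cohomology, so the claim holds there too.

It follows from (1) that $f_*\mathcal O_{Z_3}=\mathcal O_T$ and $R^if_*\mathcal O_{Z_3}=0$ for $i>0$. Coherent cohomology agrees in the Zariski and étale topologies, so the same holds for the étale sheaf $\mathbb G_a$.

Apply $Rf_*$ to the Artin–Schreier sequence
$$0\to\mathbb F_p\to\mathbb G_a\xrightarrow{x\mapsto x^p-x}\mathbb G_a\to0 .$$
Since $x\mapsto x^p-x$ is also surjective on the étale site of $T$, we obtain $f_*\mathbb F_p=\mathbb F_p$ and $R^if_*\mathbb F_p=0$ for $i>0$.

By proper base change, for **every** $\mu\in T(\mathbb F_q)$ the geometric fibre $\overline{D}_3$ satisfies
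$$H^0_{\text{ét}}(\overline D_3,\mathbb F_p)=\mathbb F_p,\qquad H^i_{\text{ét}}(\overline D_3,\mathbb F_p)=0\quad(i>0).$$
Frobenius acts trivially on $H^0$, which consists of the constants. Katz's congruence formula [Ka] states that every proper $\mathbb F_q$-scheme $Y$ satisfies
$$\#Y(\mathbb F_q)\equiv\sum_i(-1)^i\operatorname{Tr}\big(\mathrm{Frob}\mid H^i_{\text{ét}}(\overline Y,\mathbb F_p)\big)\pmod p.$$
This proves part (1).

### The real field

We use the following fact [Ad, Theorem 7.3]. Its use for spaces of matrices goes back to [ALP].

**(K)** Let $t\in K(\mathbb{RP}^{u-1})$ be the class of the complexified tautological line bundle. Then $t^2=1$, and $1-t$ has additive order $2^{\lfloor(u-1)/2\rfloor}$.

Let $n=2g+2\ge4$, and suppose that $d(a)=1$ for all real $a\ne0$.

Choose a singular plane $L$. For $a\in L$, the form $\mu(a,\cdot,\cdot)$ descends to $V/L$, and it is nondegenerate there if $a\ne0$. Its Pfaffian is therefore a real binary form of degree $g$ with no nontrivial zero. Hence $g$ is even.

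Since $D_3$ has no real points, (1) restricts to an exact sequence of vector bundles on $\{\mu\}\times\mathbb{RP}^{n-1}$. After complexification, $Q$ and $Q^*$ both have class $n-t$. Using $t(1-t)=-(1-t)$ and the fact that $g$ is even, we get
$$0=1-t(n-t)+(n-t)-t=(n+2)(1-t).$$
By (K), $2^g$ divides $2g+4$. For positive even $g$ this forces $g=2$, that is, $n=6$. This proves part (2).

### The exceptional values

For odd $n$ we have $R_1=R_2$, so the results of Draisma and Shaw quoted above exclude all odd values not listed.

It remains to see that the listed values occur, and the examples are known [DS2, CGP]. Take $\mu=0$ for $n\le2$, a volume form for $n=3$, and the octonionic cross product for $n=7$ over ℝ.

For $n=6$, take a separable quadratic extension $E/F$, and let $V=E^3$ and $\mu=\operatorname{Tr}_{E/F}\circ\det$. The radical of $\mu(a,\cdot,\cdot)$ on $V$ is $Ea$, so $d(a)=1$. ∎

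## 4. Proof of Theorem 3

We use two standard facts about staircases [Ma, I.3 and III.8].

**(S1)** The function $s_{\rho(r)}$ equals Schur's $P$-function $P_{\rho(r)}$. In particular, it is a polynomial in the odd power sums.

**(S2)** We have $s_{\rho(r)}(1^m)=\prod_{(i,j)\in\rho(r)}(m+j-i)/h_{ij}$, and all the hook lengths $h_{ij}$ are odd.

**Lemma 5.** For $1\le r\le n$,
$$\frac{s_{\rho(r)}(1^n,-3)}{s_{\rho(r)}(1^{n+1})}=\frac{B(n,r)}{2^n\binom{n+r}r}.$$
Moreover, $B(n,r)>0$ if $r$ is even or $n>2r+1$, and $B(2r+1,r)=0$ if $r$ is odd.

*Proof.* Put $M=n+r$. The exponents in the bialternant formula for $s_{\rho(r)}$ in $n+1$ variables form the set
$$L=\{0,1,\dots,M\}\setminus\{M-1,M-3,\dots,M-2r+1\}.$$
Expand the bialternant along the row of the last variable $x$, and let the other variables tend to 1. This shows that $(x-1)^ns_{\rho(r)}(1^n,x)$ is a linear combination of the $n+1$ monomials $x^l$ with $l\in L$.

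By the Vandermonde determinant, such a combination vanishing to order $n$ at 1 is unique up to a scalar. The divided difference of $l\mapsto x^l$ on $L$ is one such combination, with leading term $(x-1)^n/n!$. Therefore
$$\frac{s_{\rho(r)}(1^n,x)}{s_{\rho(r)}(1^{n+1})}=\frac{n!}{(x-1)^n}\sum_{l\in L}\frac{x^l}{\prod_{l'\in L\setminus\{l\}}(l-l')}. \tag{2}$$
For $l=M-m\in L$,
$$\frac1{\prod_{l'\in L\setminus\{l\}}(l-l')}=(-1)^{m+r}\,\frac{2^r\,r!}{M!}\binom Mm\binom{(m-1)/2}r .$$
The right side vanishes for the omitted values $m=1,3,\dots,2r-1$. So at $x=-3$, expression (2) equals
$$\frac{2^{r-2n}}{\binom Mr}\sum_{m=0}^M\binom Mm3^{M-m}\binom{(m-1)/2}r=\frac{2^{r-2n}}{\binom Mr}\,[z^r]\frac{(3+\sqrt{1+z})^M}{\sqrt{1+z}}.$$
Write the coefficient as a residue and substitute $z=4w(1+w)$, so that $\sqrt{1+z}=1+2w$. The expression becomes
$$\frac1{2^n\binom Mr}\,[w^r]\frac{(2+w)^M}{(1+w)^{r+1}}=\frac1{2^n\binom Mr}\sum_{j=0}^M\binom Mj\binom{j-r-1}r .$$
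The terms with $r<j\le2r$ vanish. Writing the others as $j=2r+1+i$ and $j=r-i$ gives $B(n,r)$.

Positivity is clear for even $r$. For odd $r$, note that the indices $r-i<2r+1+i$ have sum $3r+1$. If $M=3r+1$, every bracket in $B(n,r)$ vanishes. If $M>3r+1$, the larger index is closer to $M/2$, so every bracket is nonnegative and the first is positive. ∎

### Parts (1) and (2)

Since $Z_k$ is irreducible of codimension $c$, the general fibre $D_k$ is empty or of pure dimension $n-1-c$. In particular, it is empty if $n\le c$. Assume from now on that $n>c$.

We use the formula of Józefiak–Lascoux–Pragacz and Harris–Tu ([HT], [Fu, Example 14.4.11]). Consider a section of $(\bigwedge^2E)(1)$ on $P$, with $\operatorname{rank}E\equiv k\pmod 2$. If its locus of corank at least $k$ is empty or of pure codimension $c$, then the class of that locus is
$$s_{\rho(k-1)}(e_1+h/2,\ e_2+h/2,\ \dots).$$
Here the $e_i$ are the Chern roots of $E$ and $h$ is the hyperplane class. (The twisted formula follows from the untwisted one by pulling back along the finite flat map that squares the coordinates.)

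For $E=Q^*$, the Euler sequence shows that the $j$-th power sum of the $e_i+h/2$ is $(n-3^j)(h/2)^j$. For odd $j$, the number $n-3^j$ is the $j$-th power sum of $(1^n,-3)$. By (S1), for general $\mu$,
$$[D_k]=2^{-c}\,s_{\rho(r)}(1^n,-3)\,h^c .$$
Lemma 5 turns this into the stated degree formula.

We now determine when this degree is positive. It is positive for even $r$. If $r$ is odd, then $n$ is odd, and $n>c$ gives:

- $n\ge3$ when $r=1$;
- $n\ge7$ when $r=3$;
- $n>3r>2r+1$ when $r\ge5$.

So the degree is zero for $(n,k)=(3,2),(7,4)$, and positive otherwise. In those two cases the general $D_k$ is empty.

In all other cases the proper map $Z_k\to T$ is dominant, hence surjective. Every component of every fibre then has dimension at least $n-1-c$.

For example, the formula gives degree 15 for $(n,k)=(10,3)$, in agreement with [DFMR]. It gives 18 for $(9,4)$ and 858 for $(12,5)$.

### Part (3)

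Let $Z^\circ\subset Z_k$ be the dense open set where $d(a)=k$. Put
$$Y=Z^\circ\times_TZ^\circ,\qquad e=\dim T+2(n-1-c).$$
We claim that $Y$ has at most one irreducible component of dimension at least $e$.

A point $(\mu,[a])\in Z^\circ$ determines a flag $Fa\subset K$, where $K$ is the $(k+1)$-dimensional radical of $\mu(a,\cdot,\cdot)$ on $V$. The form $\mu$ annihilates $N=a\wedge K\wedge V$, which has dimension $c+k(n-1-k)$. The variety $\Phi$ of such flags has dimension $n-1+k(n-1-k)$.

A point of $Y$ thus gives two flags $(a,K)$, $(a',K')$ and a form $\mu\in(N+N')^\perp$. Over a locus of codimension $\gamma$ in $\Phi\times\Phi$ on which $\dim(N\cap N')\le\iota$, the dimension of $Y$ is at most $e-\gamma+\iota$.

The part of $Y$ where $[a]=[a']$ has dimension $e-(n-1-c)<e$. Elsewhere we have $N\cap N'\subset a\wedge a'\wedge V$. On $Y$ the conditions $a'\in K$ and $a\in K'$ are equivalent, so there are two cases.

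*Case 1: $a'\in K$ and $a\in K'$.* Here $\gamma=2(n-1-k)$, and we may take $\iota=n-2$. Since $n>2k$, this part has dimension less than $e$.

*Case 2: $a'\notin K$ and $a\notin K'$.* Put $j=\dim(K\cap K')$. An element $a\wedge a'\wedge v$ lies in $N\cap N'$ exactly when
$$v\in(K+Fa')\cap(K'+Fa).$$
This space has dimension $j+2$ and contains $a$ and $a'$, so $\iota=j$. Also $\gamma=j(n-2k-2+j)$. Since $n\ge2k+3$, we have $\gamma>\iota$ whenever $j\ge1$.

The remaining part, where $j=0$, is parametrized by an open subset of a vector bundle over an open subset of $\Phi\times\Phi$. It is irreducible or empty, which proves the claim.

Let $\eta$ be the generic point of $T$. Every component of $Z^\circ_\eta\times_\eta Z^\circ_\eta$ gives a component of $Y$ of dimension $e$, so this product is irreducible. The Galois group therefore acts transitively on ordered pairs of geometric components of $Z^\circ_\eta$. It preserves the diagonal pairs, so there is only one geometric component.

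Thus $Z_k\to T$ has geometrically irreducible generic fibre, and its general fibre is irreducible. The map is proper, $Z_k$ is integral and $T$ is normal. By Zariski's connectedness theorem, every fibre is connected. ∎

## 5. Proof of Theorem 2

The key step is a Borsuk–Ulam theorem for alternating matrices. Odd-degree arguments give results of this kind when the matrix size satisfies a congruence modulo a power of 2 [FFL]. We use the integrality of spinor indices instead, which requires no such congruence.

**Lemma 6.** Let $1\le\ell<m$. Let $\varphi:S^{u-1}\to\bigwedge^2(\mathbb R^{2m})^*$ be continuous and odd. Suppose that every $\varphi(x)$ has radical of dimension less than $2\ell$. Then
$$2^{\lfloor(u-1)/2\rfloor}\quad\text{divides}\quad 2^{\lceil\ell/2\rceil+\ell(\ell+1)/2}\,s_{\rho(\ell)}(1^m). \tag{3}$$
Consequently $2u\le(2\ell+1+\lambda)^2$, where $\lambda=\log_2(2m-2)$.

*Proof.* **Step 1: a divisibility.** Let $X$ be the Grassmannian of oriented $2\ell$-planes in $\mathbb R^{2m}$. Let $U$ be its tautological bundle and $\tau=U\otimes U^\perp$ its tangent bundle. Both $\tau$ and $\bigwedge^2U$ are orientable. They are spin, because
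$$w_2(\tau)=(2m-2\ell)\,w_2(U)+2\ell\, w_2(U^\perp)=0,\qquad w_2(\textstyle\bigwedge^2U)=(2\ell-2)\,w_2(U)=0 .$$
Choose $\varepsilon\in\{0,1\}$ with $\ell+\varepsilon$ even. Then $E=\tau\oplus\bigwedge^2U\oplus\mathbb R^\varepsilon$ is a spin bundle of even rank. Let $S^\pm$ be its complex half-spinor bundles.

Restricting $\varphi(x)$ to $U\times U^\perp$ and to $U\times U$ defines a section of $E$ over $S^{u-1}\times X$. It vanishes only where $U$ lies in the radical of $\varphi(x)$, hence nowhere. It is odd in $x$. Clifford multiplication by it therefore gives
$$t\cdot[S^+]=[S^-]\quad\text{in }K(\mathbb{RP}^{u-1}\times X).$$

Since $X$ is a closed spin manifold of even dimension, there is a $K(\mathbb{RP}^{u-1})$-linear pushforward along $X$. It sends a class $G\in K(X)$ to the integer $\operatorname{ind}G=\int_X\hat A(X)\operatorname{ch}G$ [AH]. Hence, for every $G\in K(X)$,
$$t\cdot\operatorname{ind}(S^+G)=\operatorname{ind}(S^-G)\quad\text{in }K(\mathbb{RP}^{u-1}).$$
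Comparing ranks shows that the two indices equal one integer $I$. By (K), $2^{\lfloor(u-1)/2\rfloor}$ divides $I$.

**Step 2: computing the index.** Let $\pm x_1,\dots,\pm x_\ell$ be the Chern roots of $U_{\mathbb C}$, and $\pm x_{\ell+1},\dots,\pm x_m$ those of $U^\perp_{\mathbb C}$. Put $y_i=2\cosh x_i$, and take
$$G=\sum_{j\equiv\ell\ (\mathrm{mod}\ 2)}(-1)^{(j-\ell)/2}\textstyle\bigwedge^jU_{\mathbb C}.$$
Setting $z=\sqrt{-1}$ in $\sum_j z^j\operatorname{ch}\bigwedge^jU_{\mathbb C}=\prod_{i\le\ell}(1+zy_i+z^2)$ gives $\operatorname{ch}G=y_1\cdots y_\ell$.

The Chern roots of $E_{\mathbb C}$ come in opposite pairs, with representatives:

- $x_i\pm x_j$ for $i\le\ell<j$, which come from $\tau$;
- $x_i\pm x_j$ for $i<j\le\ell$;
- zero, $\lceil\ell/2\rceil$ times.

The class $\operatorname{ch}(S^+\oplus S^-)$ is the product of $2\cosh(\alpha/2)$ over these representatives $\alpha$. The class $\hat A(X)$ is the product of $\alpha/(2\sinh(\alpha/2))$ over those coming from $\tau$. We also have
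$$4\cosh\tfrac{x_i+x_j}2\cosh\tfrac{x_i-x_j}2=y_i+y_j,\qquad 4\sinh\tfrac{x_i+x_j}2\sinh\tfrac{x_i-x_j}2=y_i-y_j .$$

Apply the localization formula [AB], for the maximal torus of $SO(2m)$, to
$$2I=\int_X\hat A(X)\operatorname{ch}(S^+\oplus S^-)\operatorname{ch}G.$$
The fixed points form one Weyl group orbit. They are indexed by the $\ell$-subsets $J\subset\{1,\dots,m\}$, each with two orientations. The two orientations contribute equally, since sign changes of the $x_i$ fix the $y_i$. So, up to an overall sign, $I$ is the value at $y_1=\dots=y_m=2$ of
$$2^{\lceil\ell/2\rceil}\sum_{|J|=\ell}\ \prod_{i\in J}y_i\prod_{\substack{i<j\\ i,j\in J}}(y_i+y_j)\prod_{\substack{i\in J\\ j\notin J}}\frac{y_i+y_j}{y_i-y_j}. \tag{4}$$

By the definition of the $P$-functions [Ma, III.2 and III.8],
$$P_{\rho(\ell)}(y)=\sum_{w\in S_m/S_{m-\ell}}w\Big(y_1^\ell y_2^{\ell-1}\cdots y_\ell\prod_{i\le\ell,\ i<j}\frac{y_i+y_j}{y_i-y_j}\Big).$$
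Summing first over the permutations of $y_1,\dots,y_\ell$ and using the Vandermonde determinant gives exactly the sum in (4). By (S1) this sum is $s_{\rho(\ell)}(y)$, which is homogeneous of degree $\ell(\ell+1)/2$. This proves (3).

**Step 3: the estimate.** Let $v_2$ be the 2-adic valuation. Consider $i$ consecutive positive integers, all at most $2m-2$, and let $b_0$ be one of largest valuation. Every other one, $b$, has $v_2(b)\le v_2(b-b_0)$. The product of the numbers $|b-b_0|$ divides $(i-1)!$. So the product of all $i$ integers has valuation at most $i-1+\lambda$.

Applying this to each row in (S2) gives
$$v_2\big(s_{\rho(\ell)}(1^m)\big)\le\ell(\ell-1)/2+\ell\lambda.$$
Now (3) implies $(u-2)/2\le(\ell+1)/2+\ell^2+\ell\lambda$. Since $\ell,\lambda\ge1$,
$$2u\le4\ell^2+4\ell\lambda+2\ell+6\le(2\ell+1+\lambda)^2.\qquad∎$$

*Proof of Theorem 2.* Suppose a subspace $W\subset V$ of dimension $u\ge1$ meets $R_k$ only in 0. We must show that
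$$2u\le(k+3+\log_2n)^2. \tag{5}$$
This is clear for $k=n-1$, so assume $k\le n-3$. On the unit sphere of $W$, the odd map $a\mapsto\mu(a,\cdot,\cdot)\in\bigwedge^2V^*$ has radicals of dimension $d(a)+1\le k-1$.

If $n$ is even, apply Lemma 6 with $2m=n$ and $2\ell=k+1$. If $n$ is odd, add a zero row and column, and apply it with $2m=n+1$ and $2\ell=k+2$. In both cases (5) follows.

The lower bound on $\delta(\mu)$ is trivial if $\delta(\mu)=n-1$. Otherwise apply (5) with $W=V$ and $k=\delta(\mu)+2$.

For the upper bound, note that real forms are Zariski dense among complex forms. By Theorem 3(1), some real $\mu$ has $\binom{\delta(\mu)}2<n$, and hence $\delta(\mu)<\sqrt{2n}+1$. ∎

## 6. Proof of Theorem 4

We use a leading-term argument of the kind familiar from Springer's theorem on quadratic forms.

**Lemma 7.** Let $F\subset K$ be fields, and let $v$ be a valuation on $K$ with residue field $\kappa$. Let $\mu_0$ be an alternating 3-form in $n$ variables over the valuation ring. Let $\Pi=\operatorname{diag}(\pi_1,\dots,\pi_n)\in GL_n(K)$ be such that $\mu=\Pi^*\mu_0$ has coefficients in $F$.

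Divide the coordinates into blocks according to the class of $v(\pi_i)$ modulo $v(F^*)$. Suppose that the reduction satisfies $\bar\mu_0(x,y,\cdot)\ne0$ whenever $x,y\in\kappa^n$ are independent and each is supported in a single block. Then $\delta(\mu)=0$ over $F$.

*Proof.* For $0\ne a\in F^n$, divide $\Pi a$ by a coordinate of least valuation, and let $\bar a\in\kappa^n$ be the reduction. Nonzero coordinates of $\Pi a$ in different blocks have different valuations. So $\bar a$ is nonzero and supported in one block.

Given a plane in $F^n$, choose $a\ne0$ in it and an index $i$ with $\bar a_i\ne0$. Then choose $b\ne0$ in the plane with $b_i=0$. The vectors $\bar a$ and $\bar b$ are independent, so $\bar\mu_0(\bar a,\bar b,\cdot)\ne0$. Hence the plane is not singular. ∎

**Dimension 9 over ℚ.** Take $K=\mathbb Q(\pi)$ with $\pi^3=2$, with the valuation above 2. Its residue field is $\mathbb F_2$.

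Take three blocks $\mathbb Z^3$, with volume forms $\omega_0,\omega_1,\omega_2$, and let $\Pi$ act on block $i$ by $\pi^i$. Identify each block modulo 2 with $\mathbb F_8$. Choose an integral trilinear form on the product of the three blocks that reduces to $\operatorname{Tr}_{\mathbb F_8/\mathbb F_2}(xyz)$, and extend it to an alternating form $\theta$ with one factor from each block.

Put $\mu_0=\omega_0+\omega_1+\omega_2+\theta$. Then
$$\mu=\omega_0+2\omega_1+4\omega_2+2\theta$$
is rational. For independent $x,y$ in block $i$, we have $\bar\mu_0(x,y,\cdot)=\bar\omega_i(x,y,\cdot)\ne0$. For nonzero $x,y$ in different blocks, $\bar\mu_0(x,y,\cdot)$ is the nonzero functional $z\mapsto\operatorname{Tr}(xyz)$ on the third block. So $\delta(\mu)=0$ by Lemma 7.

**Dimensions $2^e-1$ and $3^e$.** Let $p=2$ and $\Sigma=\mathbb F_2^e\setminus\{0\}$, or let $p=3$ and $\Sigma=\mathbb F_3^e$. Any two distinct points of $\Sigma$ lie in exactly one three-element subset of $\Sigma$ with sum zero. Let
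$$\mu_0=\sum x_\alpha\wedge x_\beta\wedge x_\gamma,$$
summed over these subsets, each ordered arbitrarily. This is a Steiner form, as studied by Hora [Ho].

Take $K=F_0(z_1,\dots,z_e)$ with the lexicographic monomial valuation, and let $F=F_0(z_1^p,\dots,z_e^p)$. Put $\pi_\alpha=z^{\tilde\alpha}$, where $\tilde\alpha\in\mathbb Z^e$ lifts $\alpha$. Then $\mu$ has coefficients in $F$, and the blocks are single coordinates. For distinct basis vectors, $\bar\mu_0(e_\alpha,e_\beta,\cdot)=\pm x_{-\alpha-\beta}\ne0$. Again $\delta(\mu)=0$.

**The even dimensions.** Restrict any of these forms to a hyperplane $W\subset V$. For $0\ne a\in W$, the nondegenerate form on $V/Fa$ restricts to a form on $W/Fa$ with one-dimensional radical. So the restricted 3-form has depth 1, and $R_2=\{0\}$. ∎
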